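\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\cA}{{\cal A}}
\newcommand{\cH}{{\cal H}}

\begin{document}

\title{Pion form factor at very large $Q^2$:\\ endpoint logarithms to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The pion form factor at very large $Q^2$ is known to two loops. The corrections are large,
and they are dominated by logarithms of the momentum fractions of the spectator quark.
These logarithms are summed here to all orders in $\alpha_s$ with next-to-leading
logarithmic accuracy. The sum is a Sudakov factor times a hypergeometric function, which
arises from the mixing of two soft operators. With no adjustable parameter it reproduces
the corresponding terms of the two-loop kernel. It also gives the four highest powers of
the logarithms at three loops. The result is applied to the wave function of the effective
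chiral theory.
\end{abstract}
\newpage

The electromagnetic form factor of the pion is the standard test of QCD in exclusive
reactions. It is defined by
\begin{equation}
\langle\pi^+(p')|j_\mu(0)|\pi^+(p)\rangle=F_\pi(Q^2)(p+p')_\mu,\qquad Q^2=2p\cdot p',
\end{equation}
where the pion mass is neglected. In Refs.\cite{BL} it is shown that, up to power corrections,
\begin{equation}\label{fact}
F_\pi(Q^2)=\frac{16\pi^2f_\pi^2}{9Q^2}\int_0^1\frac{dx}{x}\int_0^1\frac{dy}{y}\,
\phi(x;l)\,T(x,y;l)\,\phi(y;l).
\end{equation}
Here $f_\pi=0.186$ GeV, $\phi$ is the distribution amplitude at the $\overline{\rm MS}$
scale $\mu^2=Q^2e^l$, and $xp$ and $yp'$ are the momenta of the spectator. By isospin it is
enough to let the photon strike the $u$ quark, so that the spectator is the $\bar d$.
We write $\bar x=1-x$, $a(l)=\alpha_s(\mu^2)/4\pi$, $a=a(0)$, and
\begin{equation}
T(x,y;0)=a\,t(x,y),\qquad t(x,y)=t(y,x)=1+at_1+a^2t_2+a^3t_3+\dots
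\end{equation}
With $\phi(x;l)=6x\bar x\sum_{n\ {\rm even}}b_n(l)C_n^{3/2}(1-2x)$ and $b_0=1$,
Eq.(\ref{fact}) becomes
\begin{equation}\label{geg}
F_\pi(Q^2)=\frac{4\pi\alpha_s(Q^2)f_\pi^2}{Q^2}\sum_{m,n}b_m(0)\,b_n(0)\,t_{mn}.
\end{equation}
For one gluon exchange $t_{mn}=1$.

In Ref.\cite{Li} one gluon exchange is combined with the wave function of an effective
chiral theory. The value $2.65\times10^{-2}$ is found in place of the sum in Eq.(\ref{geg}),
for $Q^2\gg(1.8\,{\rm GeV})^2$. The one-loop kernel $t_1$ is given in Refs.\cite{NLO}.
The most accurate results at present are those of Refs.\cite{Chen,Ji}, where $t_2$ is
calculated. Both corrections are large and grow with $m$ and $n$, because $t_1$ contains
$\ln^2xy$ and $t_2$ contains $\ln^4xy$. The limit $x,y\to0$ alone gives the two-loop
coefficients with $m,n\le6$ to within 10\% (Tables I and II of Ref.\cite{Chen}). Whether
these logarithms can be summed to all orders is left as an open question in Ref.\cite{Chen}.

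Before $t_2$ was known, the double logarithms were studied in Ref.\cite{DL} by refactorizing
the hard part. Sudakov factors in $k_T$ factorization are given in Refs.\cite{kT}.
The closest result is that of Ref.\cite{Sch}, which sums the endpoint logarithms of the
$\gamma^*\gamma\to\pi$ kernel. The factorization found there has been confirmed at three
loops\cite{three}. That kernel has one variable and is a product of two functions of one
scale each. This form does not carry over to $F_\pi$: $t_2$ contains a term
$-18\ln x\ln y$, which cannot come from a product of functions of $Q^2$ and of the gluon
virtuality $xyQ^2$.

In this note the question of Ref.\cite{Chen} is answered with next-to-leading logarithmic
(NLL) accuracy, both for $x\to0$ at fixed $y$ and for $x,y\to0$. Define
\begin{equation}
\begin{gathered}
L=\ln xy,\qquad\lambda_x=-\beta_0a\ln x,\qquad\lambda_y=-\beta_0a\ln y,\\
\lambda=\lambda_x+\lambda_y,\qquad \tau=-\frac1{\beta_0}\ln(1-\lambda),
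\end{gathered}
\end{equation}
where $da(l)/dl=-\beta_0a(l)^2-\beta_1a(l)^3-\dots$. The sign $\simeq$ means equality up to
a relative error $O(a)$ at fixed $\lambda_x,\lambda_y$, and up to powers of the small
fractions. All terms $a^k\log^{k+1}$ and $a^k\log^k$ of $\ln t$ are then kept. For example,
$\int_L^0a(l)dl\simeq\tau$. As usual in resummation, we rely on the expansion by regions
and its operator form, soft-collinear effective theory\cite{SCET}.

The wave function of Ref.\cite{Li} shows why the endpoints need this treatment. Let $n$ be
lightlike, $x=n\cdot k/n\cdot p$, $D_1=k^2-m_q^2$ and $D_2=(k-p)^2-m_q^2$, where $m_q$ is
the constituent mass. Let $r$ be the ratio $c/g$ of Ref.\cite{Li}. The leading twist
projection of that wave function has the denominator $D_1D_2$ and the numerator
\begin{multline}
{\rm Tr}\,\gamma\cdot n\,\gamma_5(\gamma\cdot k+m_q)\gamma_5
\Big(1+r\frac{\gamma\cdot p}{m_q}\Big)(\gamma\cdot k-\gamma\cdot p+m_q)\\
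=-4m_q\,n\cdot p\Big[1-2r-\frac{r}{m_q^2}(\bar xD_1+xD_2)\Big].
\end{multline}
We integrate over $k$ at fixed $x$ with a translation invariant regulator. The last two
terms give $\bar x\delta(\bar x)$ and $x\delta(x)$, which vanish. In the remaining term
$x$ equals the Feynman parameter, on which the integrand does not depend when $p^2=0$.
Hence $\phi(x)=1$ at the scale of the model, as in the Nambu--Jona-Lasinio model\cite{RAB}.
The small coefficient of Ref.\cite{Li} is obtained after the product of the two hard
denominators, $x^2yQ^4$ or $xy^2Q^4$, is replaced by $Q^4$. A cutoff on $k^2$ does not fix
$x$ or $y$, so this replacement is not justified at any $Q^2$. For $\phi=1$ the integral
(\ref{fact}) is in fact dominated by small $x$ and $y$.

Two known evolution equations are needed first. The on-shell quark form factor $C(l)$,
with its infrared poles subtracted, satisfies $C(0)=1+O(a)$ and (see Ref.\cite{Sch})
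\begin{equation}\label{C}
\frac{d\ln C}{dl}=-\Gamma_c(l)\,l-3C_Fa(l)+O(a^2),\qquad
\Gamma_c(l)=2C_Fa(l)[1+Ka(l)+\dots],
\end{equation}
where $K=(67/9-\pi^2/3)C_A-10n_f/9$. Since Eq.(\ref{fact}) does not depend on $l$, the
derivative of $T/xy$ with respect to $l$ is $-a(l)(V_x+V_y)(T/xy)$ at one loop,
with\cite{BL}
\begin{equation}
Vf(x)=2C_F\int_0^1dz\Big[\frac zx\,\theta(x-z)+\frac{\bar z}{\bar x}\,\theta(z-x)\Big]
\Big(1+\frac1{|x-z|}\Big)[f(z)-f(x)].
\end{equation}
Let $s(\omega)=\psi(1+\omega)+\gamma_E$. For $f=x^{\omega-1}$, $|\omega|<1$ and $x\to0$,
the ranges $z<x$ and $z>x$ give $2C_Ff(x)$ times $1-s(\omega)$ and
$\frac12+\ln x-s(-\omega)$ respectively. Thus
\begin{equation}\label{Vsmall}
Vx^{\omega-1}\to C_F\,[\,2\ln x+3-2s(\omega)-2s(-\omega)\,]\,x^{\omega-1}.
\end{equation}
Higher orders replace $2C_Fa\ln x$ by $\Gamma_c\ln x$ and add $O(a^2)$ terms without
$\ln x$\cite{Sch,Kor}. By Eq.(\ref{Vsmall}) a power of $x$ evolves into a power of $x$,
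with $d\omega/dl=-\Gamma_c$. Integrating the equation for its coefficient, as in
Ref.\cite{LN}, we find that evolution from $l=L$ to $l=0$ multiplies $1/x$ by
\begin{equation}\label{U}
G(2C_F\tau)\exp\Big\{-\ln x\int_L^0\Gamma_c\,dl-3C_F\tau\Big\},\qquad
G(\rho)=e^{2\gamma_E\rho}\frac{\Gamma(1+\rho)}{\Gamma(1-\rho)} .
\end{equation}
We take $\lambda<1$ and $2C_F\tau<1$ throughout. The terms with $\Gamma_c$ in
Eqs.(\ref{C},\ref{U}) will appear in the combination
\begin{align}
S(L)&=\int_L^0\Gamma_c(l)(l-L)\,dl\nonumber\\
&=\frac{2C_F}{\beta_0^2}\Big\{\frac{\lambda+(1-\lambda)\ln(1-\lambda)}{a}
+\Big(\frac{\beta_1}{\beta_0}-K\Big)[\lambda+\ln(1-\lambda)]\nonumber\\
&\hspace{5cm}+\frac{\beta_1}{2\beta_0}\ln^2(1-\lambda)\Big\}+O(a).\label{S}
\end{align}
It remains to find $T$ at the lowest scale of the problem.

Consider first $x\to0$ at fixed $y$, so that $\lambda_y=0$. There are two regions: hard
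momenta, and momenta collinear to $p'$ with virtuality $xQ^2$. Loops collinear to $p$ have
no scale. The same structure occurs in spectator scattering in $B$ decays\cite{B}.
Let $\chi$ and $\chi'$ be the gauge invariant quark fields along $p$ and $p'$. The leading
current $C\bar\chi'\gamma_\perp^\mu\chi$ has no component along $p+p'$. At the next power
the current has either a transverse derivative or one more transverse gluon\cite{VMS}.
The derivative terms vanish, since neither sector has transverse momentum. The term with a
gluon collinear to $p$ has no scale. What is left is
\begin{equation}\label{B1}
C(l)\int_0^1du\,c(u;l)\,\bar\chi'\,\gamma_\perp\!\cdot\cA_p(u)\,\chi,\qquad
\cA_p=Y_p^\dagger(iD_\perp Y_p).
\end{equation}
Here $Y_p$ is a Wilson line along $p$, the gluon carries the fraction $u$ of $p'$, and
$c(u;0)=1+O(a)$.

The one-loop anomalous dimension of this operator is given in position space in
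Refs.\cite{VMS}. There it acts on the field strength, whose coefficient is
$\tilde c(u)=c(u)/u$. Contraction with $\gamma_\perp$ turns the two Dirac structures of
that kernel into the numbers 2 and 0. After the part (\ref{C}) is removed, it reads
$dc/dl=a(l)\cH c$, where $\kappa=2C_F-C_A$ and
\begin{align}
\cH c(u)={}&(C_A\ln u+\kappa\ln\bar u)\,c(u)\nonumber\\
&+C_Au\int_0^1\frac{d\alpha}{\alpha}
\big[2\tilde c(u)-\bar\alpha^2\tilde c(\bar\alpha u)-\bar\alpha\,\tilde c(u+\alpha\bar u)\big]
\label{H}\\
&+2u\int_0^1\!d\alpha\!\int_0^1\!d\beta\,\bar\alpha
\big[\kappa\,\theta(\beta-\bar\alpha)-C_A\theta(\bar\alpha-\beta)\big]
\tilde c(\bar\alpha u+\beta\bar u).\nonumber
\end{align}
For $c=1$ the second line is $C_A(1-\ln u/\bar u)$ and the third line is
$\kappa(1+\bar u\ln\bar u/u)+C_Au\ln u/\bar u$. For $c=u^\eta$, $|\eta|<1$ and $u\to0$,
the second line is $C_Au^\eta[s(1+\eta)+s(-\eta)-\ln u]$ and the third line is power
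suppressed. Therefore
\begin{align}
h(u)\equiv\cH1&=C_A+\kappa\Big(1+\frac{\ln\bar u}{u}\Big),\\
\cH u^\eta&\to C_A[s(1+\eta)+s(-\eta)]\,u^\eta=[C_A+O(\eta)]\,u^\eta .\label{Hsmall}
\end{align}

At $\mu^2=xQ^2$ the matrix element of the operator (\ref{B1}) has no large logarithm and
can be taken at tree level. The gluon is then absorbed by the spectator, $u=y$, and
$T\simeq a(l)C(l)c(y;l)$ at $l=\ln x$. Evolving both pions to $l=0$, we obtain
\begin{equation}\label{single}
t(x,y)\simeq\frac{e^{S(\ln x)}G(2C_F\tau)}{1-\lambda_x}\;
y\,e^{-\tau V}\,\frac1y\,e^{-\tau\cH}\,1\qquad(x\to0,\ y\ \mbox{fixed}),
\end{equation}
where $V$ and $\cH$ act on $y$. The same counting shows that $t$ has no pole at $x=1$.
There the energetic incoming parton is the $\bar d$, and the operator (\ref{B1}) for it
does not occur when the photon strikes the $u$ quark.

Now let both $x$ and $y$ be small. We list the components of a momentum along $p$, along
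$p'$, and transverse in units of $Q$. There are four regions: hard $(1,1,1)$, collinear to
$p'$ $(x,1,\sqrt x)$, collinear to $p$ $(1,y,\sqrt y)$, and soft $(x,y,\sqrt{xy})$.
The spectator is soft. Its unsuppressed interactions with the two collinear sectors form
the cusp $W=Y_{p'}^\dagger Y_p$. Relative to the current $\bar\chi'\gamma_\perp W\chi$, the
Born amplitude for $F_\pi$ is of order $\sqrt{xy}$, so all soft operators of this order
are needed.

They follow from power counting. At the hard vertex an additional field or transverse
derivative costs $\sqrt x$ in the $p'$ sector and $\sqrt y$ in the $p$ sector, and a soft
gluon costs $\sqrt{xy}$. Other soft fields emitted by the $p'$ sector lie on its Wilson line.
By boost invariance they cost $\sqrt y$ for each unit of twist, and on the other line they
cost $\sqrt x$. As before, the longitudinal current needs one suppression at the hard vertex.
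Suppose it is in the $p'$ sector. The struck quark keeps its helicity and reverses its
direction, so this sector must pass one unit of $J_z$ to soft fields. That costs at least
$\sqrt y$, and no further suppression is allowed. Hence exactly one field of twist one is
emitted, and the $p$ sector is a pure Wilson line. The field cannot be a quark, because the
soft sector carries away no quark number. It is therefore a transverse gluon.
Adding the mirror term, the current is
\begin{equation}\label{soft}
C(l)\,\bar\chi'\,\gamma_\perp\!\cdot
\big\{W\,[A(\hat y;l)\cA_p]+[B(\hat x;l)\cA_{p'}]\,W\big\}\chi .
\end{equation}
Here $\hat y$ is the fraction of $p'$ emitted by the field, which is a derivative along $p$.
Likewise $\hat x$ is the fraction of $p$ absorbed by it. A soft gluon from the hard vertex
is included as a constant in $A$ or $B$. At tree level $A+B=1$.

The two terms of Eq.(\ref{soft}) mix under renormalization. To see this, expand them in
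\begin{equation}
O(\eta)=W\,[\hat y^{\eta}\cA_p],\qquad
O'(\eta)=\big[(e^l/\hat x)^{\eta}\cA_{p'}\big]\,W .
\end{equation}
A longitudinal boost rescales $\hat x$ and $\hat y$ inversely, so only operators with the
same $\eta$ mix. Apart from the explicit powers of $\mu$ and $Q$, the dimensions of $O$ and
$O'$ are $1+\eta$ and $1-\eta$. In $4-2\epsilon$ dimensions the diagonal one-loop divergences
are poles $1/\epsilon$, while the off-diagonal ones are poles $1/(\epsilon\mp\eta)$.
For fixed $\eta\neq0$ the latter need no subtraction. Here, however, $\eta$ is a derivative
with respect to $\ln y$ of a function of $\lambda_y$, so that $\eta=O(a)$ and the terms
$(a/\eta)^k$ must be summed. We therefore subtract both kinds of poles, as is done for
nearly degenerate light-ray operators in Ref.\cite{det}. By the counting above no third
operator becomes degenerate with these two, and the anomalous dimension matrix is then
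regular at $\eta=0$. Leaving out the common part which cancels Eq.(\ref{C}),
\begin{equation}\label{M}
\frac d{dl}\begin{pmatrix}O\\O'\end{pmatrix}
=-\left[\begin{pmatrix}0&0\\0&-\eta\end{pmatrix}+a(l)M+O(a\eta,a^2)\right]
\begin{pmatrix}O\\O'\end{pmatrix},
\end{equation}
where $M$ is a constant matrix. The omitted terms act over an interval $|L|=O(1/a)$ and
give a relative error $O(a)$.

The matrix $M$ is fixed without a new loop calculation. The operator $O$ is the limit
$u\to0$ of the operator (\ref{B1}), so Eq.(\ref{Hsmall}) gives $M_{11}=C_A$. Hermitian
conjugation with $p\leftrightarrow p'$ interchanges $O(0)$ and $O'(0)$, so $M_{22}=M_{11}$.
Finally,
\begin{equation}
O(0)-O'(0)=i\partial_\perp W .
\end{equation}
By translation invariance this total derivative renormalizes as $W$ does, that is, by the
common part only. The two rows of $M$ are therefore equal, and
\begin{equation}\label{MM}
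M=C_A\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\end{equation}
The current (\ref{soft}) does not depend on $l$. Transforming back from $\eta$,
Eqs.(\ref{M},\ref{MM}) give
\begin{equation}\label{AB}
\begin{aligned}
\partial_lA(y;l)&=C_Aa(l)\,[A(y;l)+B(e^l/y;l)],\\
\partial_lB(x;l)&=C_Aa(l)\,[A(e^l/x;l)+B(x;l)].
\end{aligned}
\end{equation}

By boost invariance, the matrix elements of $O$ and $O'$ between the spectator states are
the Born term times $y^\eta$ times functions of $\eta$, $a(l)$ and $l-L$. Long distances
give no pole at $\eta=0$. Indeed, a gluon with fraction $y'\ll y$ is collinear to the
incoming spectator, and passing its unit of $J_z$ through that sector costs a power of
$y'/y$. The same holds on the outgoing side. The collinear poles in $\epsilon$ are absorbed
in $\phi$. At $l=L$ the tree values can thus be used, and
\begin{equation}\label{low}
T(x,y;L)\simeq a\,C(L)\,\Phi(\lambda_x,\lambda_y),\qquad
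\Phi=\frac{A(y;L)+B(x;L)}{1-\lambda}.
\end{equation}

Regard $A(y;L)$ and $B(x;L)$ as functions of $\lambda_x$ and $\lambda_y$. Eqs.(\ref{AB})
state that $\partial A/\partial\lambda_x=\partial B/\partial\lambda_y=-(C_A/\beta_0)\Phi$.
Taking the mixed derivative of $A+B=(1-\lambda)\Phi$, we find
\begin{equation}\label{EPD}
(1-\lambda_x-\lambda_y)\frac{\partial^2\Phi}{\partial\lambda_x\partial\lambda_y}
=\nu\Big(\frac{\partial\Phi}{\partial\lambda_x}+\frac{\partial\Phi}{\partial\lambda_y}\Big),
\qquad\nu=1-\frac{C_A}{\beta_0}.
\end{equation}
This is the Euler--Poisson--Darboux equation. Its boundary values are supplied by the
one-endpoint result, which also holds when $y$ is small but $a\ln y\to0$. By
Eq.(\ref{Hsmall}), $e^{-\tau\cH}1\to e^{-\tau C_A}$ for $y\to0$. Hence
$\Phi(\lambda_x,0)=(1-\lambda_x)^{-\nu}$, and by symmetry
$\Phi(0,\lambda_y)=(1-\lambda_y)^{-\nu}$.

To solve it, let $(\nu)_j=\Gamma(\nu+j)/\Gamma(\nu)$ and put
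\[
\Phi=\sum_{j,k\ge0}d_{jk}\frac{(\nu)_j(\nu)_k}{j!\,k!}\lambda_x^j\lambda_y^k .
\]
The boundary values give $d_{j0}=d_{0k}=1$, and Eq.(\ref{EPD}) gives
$d_{j+1,k+1}=d_{j,k+1}+d_{j+1,k}$. The unique solution is
$d_{jk}=\binom{j+k}{j}=\sum_i\binom ji\binom ki$. The sums over $j$ and $k$ are done with
$\sum_j\binom ji(\nu)_jz^j/j!=(\nu)_iz^i(1-z)^{-\nu-i}/i!$, and
\begin{equation}\label{Phi}
\Phi=\frac{1}{[(1-\lambda_x)(1-\lambda_y)]^{\nu}}\;
{}_2F_1\Big(\nu,\nu;1;\frac{\lambda_x\lambda_y}{(1-\lambda_x)(1-\lambda_y)}\Big).
\end{equation}
We now evolve Eq.(\ref{low}) to $l=0$. Derivatives of $\Phi$ with respect to $\ln x$ and
$\ln y$ are $O(a)$, so each pion contributes the factor (\ref{U}). The kernel to all
orders is
\begin{equation}\label{main}
t(x,y)\simeq e^{S(L)-3C_F\tau}\,G^2(2C_F\tau)\,\Phi(\lambda_x,\lambda_y)\qquad(x,y\to0).
\end{equation}

Neither $t_1$ nor $t_2$ has been used so far, so they provide a test. Let $P=\ln x\ln y$
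and $\sigma=\beta_0-C_A-3C_F$. We have $\ln G(\rho)=-\frac23\zeta(3)\rho^3+\dots$ and
$\ln\Phi=-\nu\ln(1-\lambda)+\nu(\nu-1)\lambda_x\lambda_y(1+\lambda)+\dots$.
Writing $\ln t=\sum_ka^kw_k$, Eq.(\ref{main}) gives
\begin{align}
w_1={}&C_FL^2-\sigma L+O(1),\nonumber\\
w_2={}&-\tfrac13C_F\beta_0L^3+\big(C_FK+\tfrac12\sigma\beta_0\big)L^2
-C_A(\beta_0-C_A)P+O(\log),\label{w}\\
w_3={}&\tfrac16C_F\beta_0^2L^4
-\tfrac13\big[C_F(\beta_1+2K\beta_0)+\sigma\beta_0^2-32\zeta(3)C_F^3\big]L^3\nonumber\\
&+C_A\beta_0(\beta_0-C_A)LP+O(\log^2).\nonumber
\end{align}
For three colors and three flavors, Eqs.(A1a,A2a) of Ref.\cite{Chen} read, in our
normalization,
\begin{align}
t_1={}&\tfrac43L^2-2L+\tfrac19(30-\pi^2),\nonumber\\
t_2={}&\tfrac89\Big[L^4-\tfrac{15}2L^3+\big(\tfrac{367}8-\tfrac53\pi^2\big)L^2-\tfrac{81}4P\\
&\qquad+\big(73\zeta(3)+\tfrac{137}{48}\pi^2-\tfrac{1169}8\big)L\Big]+{\rm const}.\nonumber
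\end{align}
It follows that
\begin{multline}\label{data}
t_2-\tfrac12t_1^2=-4L^3+\tfrac13(103-4\pi^2)L^2-18P\\
+\big(\tfrac{584}9\zeta(3)+\tfrac{125}{54}\pi^2-\tfrac{1109}9\big)L+{\rm const}.
\end{multline}
With $C_F=4/3$, $C_A=3$, $\beta_0=9$, $K=19-\pi^2$ and $\sigma=2$, every term shown in $w_1$
and $w_2$ agrees. In particular the coefficient $-18$ is $-C_A(\beta_0-C_A)$. Without the
off-diagonal elements of $M$, the same boundary values would give $\Phi=(1-\lambda)^{-\nu}$
and no such term. It is thus a direct test of the mixing.

Eq.(\ref{single}) is tested independently at $y\to1$. Let $v=yVy^{-1}=C_F(3+2\ln y)$.
Eq.(\ref{single}) gives
\begin{equation}
t_1=C_F\ln^2x+(v+h-\beta_0)\ln x+k(y),
\end{equation}
where $k(y)$ is beyond NLL accuracy. In $t_2$ it gives the coefficient $C_F^2/2$ for
$\ln^4x$, the coefficient $C_F(v+h-\frac43\beta_0)$ for $\ln^3x$, and
\begin{equation}\label{test}
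C_F(K+k)+\beta_0^2-\tfrac32\beta_0(v+h)+\tfrac12\,yV^2\frac1y+yV\frac hy+\tfrac12\cH h
\end{equation}
for $\ln^2x$. Let $\ell=\ln\bar y$. For $y\to1$ the one-loop kernel has $k=(15-\ell)/3$, and
the definitions of $V$ and $\cH$ give
\begin{align}
V^2\frac1y&\to C_F^2\Big(5-\frac{2\pi^2}3\Big),\qquad
V\frac{\ln\bar y}{y^2}\to C_F\Big(\ell^2+\ell+2-\frac{2\pi^2}3\Big),\nonumber\\
\cH\frac{\ln\bar y}{y}&\to C_A\Big(1+\ell-\frac{\ell^2}2\Big)
+\kappa\Big(\ell^2+2-\frac{\pi^2}3\Big).
\end{align}
The coefficient of $\ln x$ in $t_1$ becomes $-(7+\ell)/3$, and
\begin{equation}
t_2=\frac89\ln^4x-\frac{64+4\ell}9\ln^3x
+\Big(-\frac5{36}\ell^2+\frac83\ell+\frac{727}{18}-\frac{89\pi^2}{54}\Big)\ln^2x+\dots
\end{equation}
All these numbers agree with Eqs.(A1b,A2b) of Ref.\cite{Chen}.

To our knowledge the three-loop kernel has not been calculated. It equals
$t_3=w_3+w_1w_2+w_1^3/6$. We take $w_3$ from Eq.(\ref{w}) with $\beta_1=64$, use
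$w_1=t_1$, and take $w_2$ from Eq.(\ref{data}). For three flavors and $x,y\to0$ the result is
\begin{multline}\label{t3}
t_3=\frac{32}{81}L^6-\frac{64}9L^5+\Big(\frac{2090}{27}-\frac{152\pi^2}{81}\Big)L^4-24L^2P\\
+\Big(\frac{9056\,\zeta(3)+1174\pi^2}{81}-\frac{13256}{27}\Big)L^3+198LP+O(\log^2).
\end{multline}

We return to the form factor (\ref{geg}). For large $m$ and $n$ the Gegenbauer polynomials
oscillate, and up to powers of $1/m$ and $1/n$ only the pole $1/xy$ contributes to $t_{mn}$.
The Rodrigues formula and $m$ integrations by parts give
\begin{equation}\label{mel}
\int_0^1dx\,2\bar x\,C_m^{3/2}(1-2x)\,x^\omega
=(m+1)(m+2)\frac{\Gamma(1+\omega)\Gamma(m+1-\omega)}{\Gamma(1-\omega)\Gamma(m+3+\omega)} .
\end{equation}
For large $m$ this tends to $G(\omega)x_m^\omega$, where $x_m=e^{-2\gamma_E}(m+\frac32)^{-2}$.
The kernel (\ref{main}) behaves locally as $(xy)^\omega$ with
$\omega=S'(L)\simeq-2C_F\tau$. Since $G(\rho)G(-\rho)=1$, the factors $G$ cancel.
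The coefficients of the pion form factor at large $m,n$ are, to all orders,
\begin{equation}\label{tmn}
t_{mn}\simeq\frac{e^{S(L)}\,(1-\lambda)^{3C_F/\beta_0}}{[(1-\lambda_x)(1-\lambda_y)]^{\nu}}\;
{}_2F_1\Big(\nu,\nu;1;\frac{\lambda_x\lambda_y}{(1-\lambda_x)(1-\lambda_y)}\Big),
\end{equation}
evaluated at $x=x_m$, $y=x_n$. They do not depend on the wave function. At fixed order,
Eq.(\ref{mel}) amounts to applying $G(\partial/\partial\ln x)G(\partial/\partial\ln y)$
to $t$. The three-loop coefficient of $t_{mn}$, which enters $F_\pi$ at order $\alpha_s^4$,
is therefore Eq.(\ref{t3}) with 9056 replaced by 3936.

For the wave function of Ref.\cite{Li}, taken at a scale $\mu_0^2=Q^2e^{l_0}$,
\begin{equation}
b_n(l_0)=\frac{2(2n+3)}{3(n+1)(n+2)} .
\end{equation}
These coefficients fall only as $1/n$, so large $m$ and $n$ matter. By
Eqs.(\ref{Vsmall},\ref{mel}), evolution multiplies $b_n$ at large $n$ by
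$\exp\int_{l_0}^0[\Gamma_c\ln x_n+3C_Fa(l)]dl$. This holds as long as
$\int_{l_0}^0\Gamma_cdl<1$, which covers all accessible $Q^2$ for $\mu_0=1.8$ GeV.
The term $(m,n)$ of the form factor is then
\begin{multline}\label{flat}
F_\pi^{(mn)}(Q^2)\simeq\frac{4\pi\alpha_s(Q^2)f_\pi^2}{Q^2}\,b_m(l_0)b_n(l_0)\,
(1-\lambda)^{3C_F/\beta_0}\,\Phi(\lambda_x,\lambda_y)\\
\times\exp\Big\{-\int_{l_0}^0dl\,\big[\Gamma_c(l)\min(|l|,|L|)-6C_Fa(l)\big]\Big\}.
\end{multline}
The double logarithms of $t_{mn}$ are positive at each order. Eq.(\ref{flat}) shows that
their sum only removes part of the suppression produced by evolution, and that the net
double logarithmic exponent is negative. The formula applies while the exchanged gluon is
harder than the scale of the wave function, $L>l_0$, that is, for
\begin{equation}\label{range}
Q>e^{2\gamma_E}\big(m+\tfrac32\big)\big(n+\tfrac32\big)\mu_0 .
\end{equation}
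At the edge of this range the term is suppressed by the full quark Sudakov factor. The
range depends on $m$ and $n$, and it is much more restrictive than $Q\gg\mu_0$.

In summary, the endpoint logarithms of the pion form factor at very large $Q^2$ are summed
to all orders in $\alpha_s$ with NLL accuracy. The kernel is given by
Eqs.(\ref{single},\ref{main}), and the coefficients of the form factor at large $m,n$ by
Eq.(\ref{tmn}). The new ingredient is the mixing (\ref{MM}) of the gluon insertions on the
two Wilson lines, which leads to the function (\ref{Phi}). The results agree with the
two-loop kernel in both limits examined, and Eq.(\ref{t3}) is a prediction for three loops.
The lower powers of the logarithms, the three-loop kernel away from the endpoints, and the
power corrections in $1/Q^2$ are not determined here.

\end{document}
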